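\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepack{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\G{{\mathbb G}}
\newcommand\F{{\mathbb F}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathcal N}}
\newcommand\Dhat{{\hat\Delta}}
\newcommand\eps{\varepsilon}
\newcommand\tl{\triangleleft}
\newcommand\tr{\triangleright}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{Operator amenability of twisted and bicrossed quantum groups}
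\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\G$ be a locally compact quantum group. If $\G$ is a group or a group dual, or if it is compact or discrete, then the convolution algebra $L^1(\G)$ is known to be operator amenable exactly when $\G$ is an amenable and coamenable Kac algebra. We show that in general both implications fail:
\begin{enumerate}
\item the quantum $ax+b$ group of Baaj and Skandalis has nontrivial scaling group, but its convolution algebra is operator amenable;
\item there is a unimodular Kac algebra such that both it and its dual are coamenable, but its convolution algebra is not operator amenable.
\end{enumerate}

The first result relies on the description of the quantum $ax+b$ group as a cocycle twist of a group dual, due to Bieliavsky, Gayral, Neshveyev and Tuset. We prove that existence of a virtual diagonal of norm one is preserved by arbitrary unitary $2$-cocycles. It follows that a twisted Fourier algebra of a locally compact group $G$ is operator amenable if and only if $G$ is amenable. For the second result we prove that the bicrossed product defined by an exact factorization $\Gamma=AB$ of a countable group has operator amenable convolution algebra if and only if the whole group $\Gamma$ is amenable.
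\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Johnson~\cite{J}, a locally compact group $G$ is amenable if and only if the Banach algebra $L^1(G)$ is amenable. The same statement for the Fourier algebra $A(G)$ is false, but Ruan~\cite{R1} showed that it becomes true once the operator space structure is taken into account. Both algebras are convolution algebras $L^1(\G)$ of locally compact quantum groups, and the problem of finding a common generalization of the two theorems goes back to Ruan's paper~\cite{R2}. Operator amenability of $L^1(\G)$ always forces $\G$ to be amenable and coamenable. Ruan proved the converse for compact and for discrete Kac algebras. For more general Kac algebras it was obtained by Ruan and Xu~\cite{RX}, but only under an extra quasicentrality assumption, see also~\cite{W}.

Outside the class of Kac algebras the converse breaks down already for $SU_q(2)$. In fact, Caspers, Lee and Ricard~\cite{CLR} showed that a compact quantum group with operator amenable, or just operator biflat, convolution algebra must be of Kac type, and Crann~\cite{Cr} proved the same for discrete quantum groups. Therefore for groups, for group duals, and for compact and discrete quantum groups we have
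\begin{equation}\label{eq:conj}\tag{$*$}
L^1(\G)\ \text{is operator amenable}\iff\G\ \text{is an amenable and coamenable Kac algebra}.
\end{equation}
To the best of our knowledge, for general $\G$ both implications have remained open. The goal of this paper is to show that both are false.

Our starting point is the work of Bieliavsky, Gayral, Neshveyev and Tuset~\cite{BGNT}. They consider semidirect products $G=Q\ltimes V$, with $V$ abelian, such that $Q$ has a free orbit of full measure in~$\hat V$. The group von Neumann algebra of such a group is a type I factor, and this gives rise to a dual $2$-cocycle on $G$. The twisted quantum group turns out to be a bicrossed product, defined by two copies of $Q$ inside $Q\ltimes\hat V$. In the simplest case it is the quantum $ax+b$ group of Baaj and Skandalis~\cite{Sk}, which is far from being a Kac algebra. For us the point is that its convolution algebra is thereby a twist of the Fourier algebra of a solvable group, so we may try to transport Ruan's virtual diagonal along the cocycle. We show that this is always possible.

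For the quantum groups of~\cite{BGNT} the resulting criterion can be read as amenability of the ambient group $Q\ltimes\hat V$. This suggests that for a bicrossed product operator amenability is governed by the ambient group, whereas amenability and coamenability depend only on the two factors. We confirm this for matched pairs of discrete groups. Their bicrossed products are Kac algebras, and this leads to a counterexample to the other implication in~\eqref{eq:conj}.

\medskip

The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:twist} we prove that a virtual diagonal of norm one can be twisted by any unitary $2$-cocycle (Theorem~\ref{thm:twist}). This is an analytic counterpart of a result of Aljadeff, Etingof, Gelaki and Nikshych~\cite{AEGN} on twists of finite dimensional unimodular cosemisimple Hopf algebras. No continuity or regularity of the cocycle is needed. As a consequence, Ruan's theorem extends to all twisted Fourier algebras (Theorem~\ref{thm:Fourier}).

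\smallskip

In Section~\ref{sec:affine} we apply this to the quantum groups of~\cite{BGNT} and get quantum groups with operator amenable convolution algebras which are not of Kac type (Theorem~\ref{thm:affine}). Some of them are not even semi-regular.

\smallskip

Section~\ref{sec:bicross} deals with exact factorizations $\Gamma=AB$ of countable groups. We show that the convolution algebra of the bicrossed product is operator amenable if and only if $\Gamma$ is amenable (Theorem~\ref{thm:discrete}). Taking a nonamenable group which is an exact product of two locally finite subgroups, we obtain the required Kac algebra (Theorem~\ref{thm:Kac}).

\section{Preliminaries}\label{sec:prelim}

Let $(M,\Delta)$ be a Hopf--von Neumann algebra, that is, $\Delta\colon M\to M\bar\otimes M$ is a coassociative injective normal unital $*$-homomorphism. Then $M_*$ is a completely contractive Banach algebra with product $\omega\omega'=(\omega\otimes\omega')\Delta$. If $(M,\Delta)$ is a locally compact quantum group $\G$ in the sense of~\cite{KV}, we write $L^1(\G)$ for~$M_*$. The scaling group of a Kac algebra is trivial.

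We will use slice maps defined by nonnormal functionals. For von Neumann algebras $P$, $N$ and $\phi\in N^*$, the map $\iota\otimes\phi\colon P\bar\otimes N\to P$ is defined by
$$
\omega\big((\iota\otimes\phi)(Y)\big)=\phi\big((\omega\otimes\iota)(Y)\big)\ \ \text{for}\ \ \omega\in P_*.
$$
It is a $P$-bimodule map, and it commutes with normal completely positive maps applied to the first leg. Assume $\phi$ is a state, so that $E:=\iota\otimes\phi$ is unital and completely positive. We write
$$
Y\sim Y'\ \ \text{modulo}\ E,\ \ \text{if}\ \ E\big((Y-Y')^*(Y-Y')\big)=0.
$$
By the Cauchy--Schwarz inequality this is an equivalence relation, and $Y\sim Y'$ implies that
\begin{equation}\label{eq:sim}
ZY\sim ZY',\qquad Y(x\otimes1)\sim Y'(x\otimes1),\qquad E(Y^*ZY)=E(Y'^*ZY')
\end{equation}
for all $Z\in P\bar\otimes N$ and $x\in P$. The same notation is used when $\phi$ is applied to other legs of a tensor product.

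The algebra $M_*$ is called \emph{operator amenable} if every completely bounded derivation from $M_*$ into the dual of an operator $M_*$-bimodule is inner. By~\cite[Proposition~2.4]{R1} this is equivalent to existence of a virtual diagonal in $(M_*\hat\otimes M_*)^{**}=(M\bar\otimes M)^*$. In terms of slice maps the definition reads as follows.

\begin{definition}
A \emph{virtual diagonal} for $(M,\Delta)$ is a functional $m\in(M\bar\otimes M)^*$ such that the two maps $M\bar\otimes M\to M$ below coincide,
\begin{equation}\label{eq:D1}
\theta:=(\iota\otimes m)(\Delta\otimes\iota)=(m\otimes\iota)(\iota\otimes\Delta),
\end{equation}
and satisfy
\begin{equation}\label{eq:D2}
\theta\Delta=\iota.
\end{equation}
We say that $m$ is a \emph{positive diagonal} if in addition it is a state.
\end{definition}

As $m(1)=1$ by~\eqref{eq:D2}, the positive diagonals are exactly the virtual diagonals of norm one. In practice we get them as weak$^*$ cluster points of nets of normal states $m_i$ such that
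\begin{equation}\label{eq:approx}
\|\omega\cdot m_i-m_i\cdot\omega\|\to0\quad\text{and}\quad\|(m_i\Delta)\omega-\omega\|\to0
\end{equation}
for all $\omega$ in a total subset of $M_*$. Here $\omega\cdot m=(\omega\otimes m)(\Delta\otimes\iota)$ and $m\cdot\omega=(m\otimes\omega)(\iota\otimes\Delta)$.

By a \emph{counit state} we mean a state $\eps$ on $M$ such that
$$
(\iota\otimes\eps)\Delta=\iota=(\eps\otimes\iota)\Delta.
$$
If $m$ is a positive diagonal, then $m\Delta$ is a counit state by~\eqref{eq:D1}, \eqref{eq:D2} and coassociativity.

A locally compact quantum group $\G$ is \emph{coamenable} if and only if $L^1(\G)$ has a bounded approximate unit~\cite[Theorem~3.1]{BT}, and this is equivalent to existence of a counit state. Indeed, in the coamenable case we can take any state extending the counit of $C_0(\G)$, since the left and right multiplicative unitaries then lie in the multiplicative domains of the corresponding slice maps. An operator amenable algebra has a bounded approximate unit, so operator amenability of $L^1(\G)$ implies coamenability of $\G$. Finally, $\G$ is \emph{amenable} if $M$ has an invariant mean. This holds whenever the dual quantum group $\hat\G$ is coamenable~\cite[Theorem~3.2]{BT}.

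For a locally compact group $G$ we denote by $\lambda$ its left regular representation and put $W^*(G)=\lambda(G)''$. The coproduct on $W^*(G)$ is $\Dhat(\lambda_g)=\lambda_g\otimes\lambda_g$, and the predual is the Fourier algebra $A(G)$.

\section{Cocycle twists}\label{sec:twist}

Let $(M,\Delta)$ be a Hopf--von Neumann algebra and $\Omega\in M\bar\otimes M$ be a unitary $2$-cocycle, so that
\begin{equation}\label{eq:cocycle}
\Omega_{12}(\Delta\otimes\iota)(\Omega)=\Omega_{23}(\iota\otimes\Delta)(\Omega).
\end{equation}
Then $\Delta_\Omega:=\Omega\Delta(\cdot)\Omega^*$ is again a coproduct on $M$, and $\Omega^*$ is a $2$-cocycle for it. By a theorem of De Commer~\cite{DC}, if $(M,\Delta)$ is a locally compact quantum group, then so is $(M,\Delta_\Omega)$.

\subsection{Counits}

In the algebraic theory one normalizes a cocycle by applying the counit to one of its legs. A counit state is not multiplicative on $M$, and $\Omega$ is only measurable, so we need a substitute for this step.

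\begin{lemma}\label{lem:counit}
Assume $\eps$ is a counit state for $(M,\Delta)$. Then there is $u\in M$ such that
\begin{equation}\label{eq:u}
\Omega\sim1\otimes u\ \ \text{modulo}\ \iota\otimes\eps\qquad\text{and}\qquad\Omega\sim u\otimes1\ \ \text{modulo}\ \eps\otimes\iota.
\end{equation}
Moreover, $\eps(u^*\cdot u)$ is a counit state for $(M,\Delta_\Omega)$.
\end{lemma}

\bp
Consider the map $E=\iota\otimes\eps\otimes\iota$. For every $Z\in M\bar\otimes M$ we have $E\big((\Delta\otimes\iota)(Z)\big)=Z$. Hence for $Y=(\Delta\otimes\iota)(\Omega)$ we get
$$
E\big((Y-\Omega_{13})^*(Y-\Omega_{13})\big)=2-E(Y)^*\Omega-\Omega^*E(Y)=0.
$$
Thus $(\Delta\otimes\iota)(\Omega)\sim\Omega_{13}$ modulo $E$, and in the same way $(\iota\otimes\Delta)(\Omega)\sim\Omega_{13}$. By~\eqref{eq:sim} and~\eqref{eq:cocycle} it follows that $\Omega_{12}\Omega_{13}\sim\Omega_{23}\Omega_{13}$. The second leg of $\Omega_{13}$ is trivial, so we may multiply by $\Omega_{13}^*$ on the right and conclude that
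$$
\Omega_{12}\sim\Omega_{23}\ \ \text{modulo}\ E.
$$

Now take any normal state $\omega$ on $M$ and put $u=(\iota\otimes\omega)(\Omega)$. Then $\Omega-1\otimes u=(\iota\otimes\iota\otimes\omega)(\Omega_{12}-\Omega_{23})$, and the Kadison--Schwarz inequality gives
$$
(\iota\otimes\eps)\big(|\Omega-1\otimes u|^2\big)\le(\iota\otimes\omega)E\big(|\Omega_{12}-\Omega_{23}|^2\big)=0.
$$
This is the first relation in~\eqref{eq:u}. It implies that $\Omega_{23}\sim\Omega_{12}\sim1\otimes u\otimes1$ modulo $E$, which is the second one.

By~\eqref{eq:sim} and~\eqref{eq:u} we have $\eps(u^*u)=1$, so $\eps_\Omega:=\eps(u^*\cdot u)$ is a state. Since $\Omega^*(1\otimes u)\sim1$ modulo $\iota\otimes\eps$, we also get
$$
(\iota\otimes\eps_\Omega)\Delta_\Omega(x)=(\iota\otimes\eps)\big((1\otimes u)^*\Omega\Delta(x)\Omega^*(1\otimes u)\big)=(\iota\otimes\eps)\Delta(x)=x.
$$
The identity $(\eps_\Omega\otimes\iota)\Delta_\Omega=\iota$ is checked similarly.
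\ep

In particular, coamenability of $(M,\Delta)$ is preserved by twisting. This is presumably known to experts, cf.~\cite{DC}. What we really need is the element $u$.

\subsection{Diagonals}

\begin{theorem}\label{thm:twist}
Let $(M,\Delta)$ be a Hopf--von Neumann algebra and $\Omega\in M\bar\otimes M$ be a unitary $2$-cocycle. Then $(M,\Delta)$ has a positive diagonal if and only if $(M,\Delta_\Omega)$ has one.
\end{theorem}

\bp
As $\Delta$ is the twist of $\Delta_\Omega$ by $\Omega^*$, it suffices to prove one implication. Let $m$ be a positive diagonal for $(M,\Delta)$ and $\theta$ be the map~\eqref{eq:D1}. Apply Lemma~\ref{lem:counit} to the counit state $\eps=m\Delta$ and define
$$
T:=\Omega\Delta(u),\qquad m_\Omega(X):=m(T^*XT)\ \ \text{for}\ \ X\in M\bar\otimes M.
$$
Then $m_\Omega$ is a state, since $m(T^*T)=\eps(u^*u)=1$.

We have $(\iota\otimes m)(\iota\otimes\Delta)=\iota\otimes\eps$ and $(m\otimes\iota)(\Delta\otimes\iota)=\eps\otimes\iota$. Therefore by applying the homomorphisms $\iota\otimes\Delta$ and $\Delta\otimes\iota$ to the relations~\eqref{eq:u} we obtain
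$$
\Delta(u)_{23}\sim(\iota\otimes\Delta)(\Omega)\ \ \text{modulo}\ \iota\otimes m,\qquad
\Delta(u)_{12}\sim(\Delta\otimes\iota)(\Omega)\ \ \text{modulo}\ m\otimes\iota.
$$
Multiply the first relation on the left by $\Omega_{12}^*\Omega_{23}$ and the second one by $\Omega_{23}^*\Omega_{12}$. In view of~\eqref{eq:cocycle} the result is
$$
\Omega_{12}^*T_{23}\sim(\Delta\otimes\iota)(\Omega)\ \ \text{modulo}\ \iota\otimes m,\qquad
\Omega_{23}^*T_{12}\sim(\iota\otimes\Delta)(\Omega)\ \ \text{modulo}\ m\otimes\iota.
$$
Using~\eqref{eq:sim}, for every $X\in M\bar\otimes M$ we now get
\begin{align*}
(\iota\otimes m_\Omega)(\Delta_\Omega\otimes\iota)(X)&=(\iota\otimes m)\big(T_{23}^*\Omega_{12}(\Delta\otimes\iota)(X)\Omega_{12}^*T_{23}\big)
=(\iota\otimes m)(\Delta\otimes\iota)(\Omega^*X\Omega),\\
(m_\Omega\otimes\iota)(\iota\otimes\Delta_\Omega)(X)&=(m\otimes\iota)\big(T_{12}^*\Omega_{23}(\iota\otimes\Delta)(X)\Omega_{23}^*T_{12}\big)
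=(m\otimes\iota)(\iota\otimes\Delta)(\Omega^*X\Omega).
\end{align*}
Both expressions are equal to $\theta(\Omega^*X\Omega)$, so $m_\Omega$ satisfies~\eqref{eq:D1} for $\Delta_\Omega$. Condition~\eqref{eq:D2} holds as well, because $\theta(\Omega^*\Delta_\Omega(x)\Omega)=\theta\Delta(x)=x$.
\ep

\subsection{Twisted Fourier algebras}

The next lemma is Ruan's theorem~\cite{R1}. Since positivity of the diagonal is essential for us, we include a short proof.

\begin{lemma}\label{lem:Ruan}
If $G$ is an amenable locally compact group, then $(W^*(G),\Dhat)$ has a positive diagonal.
\end{lemma}

\bp
Fix a symmetric compact set $K\subset G$, a neighbourhood $U$ of the unit and $\delta>0$. Choose a unit vector $\zeta\in C_c(G)\subset L^2(G)$ such that $\|\lambda_s\zeta-\zeta\|<\delta$ for $s\in K$. Then choose a unit vector $\beta\in C_c(G)$ such that $g(\supp\beta)g^{-1}\subset U$ for all $g\in\supp\zeta$. The function
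$$
\Xi(g,h):=\zeta(g)\beta(g^{-1}h)
$$
is a unit vector in $L^2(G\times G)$, and $hg^{-1}\in U$ whenever $\Xi(g,h)\ne0$. Let $m=\omega_\Xi$ be the corresponding vector state on $W^*(G\times G)$. Note that $m\Dhat=\omega_\zeta$.

Take a unit vector $\eta\in L^2(G)$ supported in $K$. The states $\omega_\eta\cdot m$ and $m\cdot\omega_\eta$ are the vector states of the representation $\lambda\otimes\lambda\otimes1$ on $L^2(G\times G;L^2(G))$ defined by the functions
$$
(g,h)\mapsto\Xi(g,h)\lambda_g^{-1}\eta\quad\text{and}\quad(g,h)\mapsto\Xi(g,h)\lambda_h^{-1}\eta.
$$
Hence $\|\omega_\eta\cdot m-m\cdot\omega_\eta\|\le2\sup_{k\in U}\|\lambda_k\eta-\eta\|$. Similarly, the product $\omega_\zeta\omega_\eta$ is the vector state defined by $g\mapsto\eta(g)\lambda_g^{-1}\zeta$, so $\|\omega_\zeta\omega_\eta-\omega_\eta\|\le2\delta$. Letting $K$ grow and $U$, $\delta$ shrink, we get a net satisfying~\eqref{eq:approx}.
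\ep

For a unitary $2$-cocycle $\Omega\in W^*(G)\bar\otimes W^*(G)$, denote by $\hat G_\Omega$ the locally compact quantum group $(W^*(G),\Omega\Dhat(\cdot)\Omega^*)$. Thus $L^1(\hat G_\Omega)$ is the operator space $A(G)$ with a new, in general noncommutative, product.

\begin{theorem}\label{thm:Fourier}
For any locally compact group $G$ and any unitary $2$-cocycle $\Omega\in W^*(G)\bar\otimes W^*(G)$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ is amenable;
\item[(ii)] $\hat G_\Omega$ has a positive diagonal;
\item[(iii)] $L^1(\hat G_\Omega)$ is operator amenable.
\end{enumerate}
\end{theorem}

\bp
The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem:Ruan} and Theorem~\ref{thm:twist}, and (ii)$\Rightarrow$(iii) is clear. If (iii) holds, then $\hat G_\Omega$ is coamenable and hence has a counit state. By Lemma~\ref{lem:counit}, applied to the cocycle $\Omega^*$, so does $(W^*(G),\Dhat)$. Therefore $A(G)$ has a bounded approximate unit, and $G$ is amenable by Leptin's theorem~\cite{Le}.
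\ep

\section{Quantized affine groups}\label{sec:affine}

Let $V$ be a nontrivial second countable locally compact abelian group and $Q$ be a second countable locally compact group of automorphisms of $V$. Denote by $(q,\xi)\mapsto q^\flat\xi$ the dual action on $\hat V$ and by $e^{i\langle\xi,v\rangle}$ the duality pairing. Following~\cite{BGNT}, we say that $(V,Q)$ satisfies the \emph{dual orbit condition} if for some $\xi_0\in\hat V$ the map $Q\to\hat V$, $q\mapsto q^\flat\xi_0$, is a measure class isomorphism.

Under this assumption the following is proved in~\cite{BGNT} for the group $G=Q\ltimes V$.
\begin{enumerate}
\item[(a)] The algebra $W^*(G)$ is a type I factor. For a suitable normalization of the Haar measure, the expression
$$
\Omega=\int_Ge^{-i\langle q^\flat\xi_0-\xi_0,v\rangle}\lambda_{(1,v)^{-1}}\otimes\lambda_{(q,0)^{-1}}\,d(q,v),
$$
understood as a sesquilinear form on $C_c(G\times G)$, defines a unitary $2$-cocycle in $W^*(G)\bar\otimes W^*(G)$ (Sections~2.4 and~3.2).
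\item[(b)] The quantum group $\hat G_\Omega$ is isomorphic to the bicrossed product $\G(V,Q)$ of the matched pair $(Q,\xi_0Q\xi_0^{-1})$ in $Q\ltimes\hat V$ (Theorem~4.1).
\item[(c)] This quantum group is self-dual, and it is neither compact nor discrete. If $G$ is not unimodular, then its scaling group is nontrivial (Corollary~4.2).
\end{enumerate}

Since $G$ is amenable if and only if $Q$ is amenable, Theorem~\ref{thm:Fourier} now gives the first main result.

\begin{theorem}\label{thm:affine}
Assume $(V,Q)$ satisfies the dual orbit condition. Then $L^1(\G(V,Q))$ is operator amenable if and only if $Q$ is amenable, and in this case it has a virtual diagonal of norm one.

In particular, if $Q$ is amenable and $Q\ltimes V$ is not unimodular, then $\G(V,Q)$ is a locally compact quantum group with nontrivial scaling group and operator amenable convolution algebra.
\end{theorem}

\begin{example}\label{ex:axb}
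Let $V=\R$ and $Q=\R^*$, acting by multiplication. Then $Q\ltimes V$ is solvable and not unimodular, and $\G(V,Q)$ is the quantum $ax+b$ group of Baaj and Skandalis~\cite{Sk}, see also~\cite[Section~5.3]{VV}. So this quantum group disproves the implication ``$\Rightarrow$'' in~\eqref{eq:conj}. Any other local field can be used in place of $\R$.
\end{example}

\begin{example}
Let $\mathbb A$ be the restricted product of the fields $\mathbb Q_p$ over an infinite set of primes with $\sum_p1/p<\infty$. Then $\mathbb A^\times$ has full measure in $\mathbb A$, so $(\hat{\mathbb A},\mathbb A^\times)$ satisfies the dual orbit condition. Baaj, Skandalis and Vaes~\cite[Section~4]{BSV} showed that the corresponding bicrossed product is not semi-regular. As $\mathbb A^\times$ is abelian, its convolution algebra is nevertheless operator amenable.
\end{example}

\begin{remark}
Theorem~\ref{thm:Fourier} applies equally well to cocycles induced from abelian subgroups of amenable groups, such as the ones studied by Fima and Vainerman~\cite{FV}.
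\end{remark}

\section{Bicrossed products of discrete groups}\label{sec:bicross}

\subsection{The convolution algebra}

Let $\Gamma$ be a countable group with an \emph{exact factorization}, that is, with subgroups $A$ and $B$ such that $\Gamma=AB$ and $A\cap B=\{e\}$. For $a\in A$ and $b\in B$ we write
$$
ab=(a\tr b)(a\tl b),\ \ \text{with}\ \ a\tr b\in B,\ \ a\tl b\in A.
$$
Then $\tr$ is a left action of $A$ on $B$, $\tl$ is a right action of $B$ on $A$, and
\begin{equation}\label{eq:matched}
a\tr(b_1b_2)=(a\tr b_1)\big((a\tl b_1)\tr b_2\big),\qquad(ca)\tl b=\big(c\tl(a\tr b)\big)(a\tl b).
\end{equation}
In particular, $(a\tl b)\tr b^{-1}=(a\tr b)^{-1}$. We identify $B$ with $\Gamma/A$. Then $\Gamma$ acts on the set $B$, the subgroup $A$ by $\tr$ and the subgroup $B$ by left translations.

The bicrossed product $\G(A,B)$ has the underlying von Neumann algebra $M=\ell^\infty(B)\rtimes A$. It is generated by unitaries $u_a$ and projections $p_b$ such that $u_ap_bu_a^*=p_{a\tr b}$, and the coproduct is
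$$
\Delta(u_ap_b)=\sum_{b_1b_2=b}u_ap_{b_1}\otimes u_{a\tl b_1}p_{b_2},
$$
see~\cite[Section~4]{VV}. The trace $\tau$ defined by $\tau(u_ap_b)=\delta_{a,e}$ is both left and right invariant, so $\G(A,B)$ is a unimodular Kac algebra. Up to passing to the opposite coproduct, its dual is $\G(B,A)$~\cite{VV}.

Denote by $\omega_{a,b}$ the functional $\tau(p_bu_a^*\,\cdot)$. It has norm one, equals $1$ on $u_ap_b$ and vanishes on all other elements $u_cp_d$. These functionals span a dense subspace of $M_*$ and multiply by the rule
\begin{equation}\label{eq:product}
\omega_{a,s}\,\omega_{c,t}=\delta_{c,a\tl s}\,\omega_{a,st}.
\end{equation}

The following is a particular case of results in~\cite{DQV}.

\begin{lemma}\label{lem:coamenable}
If $A$ and $B$ are amenable, then $\G(A,B)$ and its dual are both coamenable, and hence both amenable.
\end{lemma}

\bp
The projection $p_e$ is central, and $Mp_e\cong W^*(A)$. So every finitely supported normalized positive definite function $\phi$ on $A$ defines a state $\sum_a\phi(a)\omega_{a,e}$ on $M$. If $A$ is amenable, we can let $\phi\to1$ pointwise, and by~\eqref{eq:product} we get a bounded approximate unit in $M_*$. For the dual we interchange the roles of $A$ and $B$.
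\ep

\subsection{Operator amenability}

A virtual diagonal need not be positive, so it does not immediately produce an invariant mean. The next lemma, proved by a standard Hilbert space argument, will take care of this.

\begin{lemma}\label{lem:mean}
Let a countable group $\Gamma$ act on a set $S$. Assume there are finite positive finitely additive measures $\nu$ and $\nu_0$ on $S$ and a constant $c>0$ such that
$$
\nu(E)+\nu_0\big(\gamma(S\setminus E)\big)\ge c\ \ \text{for all}\ \ E\subset S\ \ \text{and}\ \ \gamma\in\Gamma.
$$
Then there is a $\Gamma$-invariant mean on $S$.
\end{lemma}

\bp
View $\nu$ and $\nu_0$ as Radon measures on the Stone--\v{C}ech compactification $\beta S$. Every Borel set can be approximated by clopen ones with respect to any given finite Radon measure, so the inequality holds for all Borel subsets of $\beta S$. Take a finite quasi-invariant measure $\kappa=\sum_\gamma c_\gamma\,\gamma(\nu+\nu_0)$, with all $c_\gamma>0$, and let $\pi$ be the Koopman representation of $\Gamma$ on $L^2(\beta S,\kappa)$. Denote by $\phi$ and $\phi_0$ the square roots of the densities of $\nu$ and $\nu_0$. Then $\pi(\gamma^{-1})\phi_0$ is the square root of the density of $\nu_0(\gamma\,\cdot)$. Taking $E=\{\phi\le\pi(\gamma^{-1})\phi_0\}$ we get
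$$
\big(\phi,\pi(\gamma^{-1})\phi_0\big)\ge\int\min\big\{\phi,\pi(\gamma^{-1})\phi_0\big\}^2d\kappa\ge c.
$$
It follows that the vector $\psi$ of minimal norm in the closed convex hull of $\pi(\Gamma)\phi_0$ is nonzero. This vector is invariant, so $|\psi|^2\kappa$ is a nonzero finite invariant measure on $\beta S$.
\ep

\begin{theorem}\label{thm:discrete}
For any exact factorization $\Gamma=AB$ of a countable group, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is amenable;
\item[(ii)] $\G(A,B)$ has a positive diagonal;
\item[(iii)] $L^1(\G(A,B))$ is operator amenable.
\end{enumerate}
\end{theorem}

\bp
(i)$\Rightarrow$(ii). For $\gamma=ab\in\Gamma$ put $z_\gamma=u_ap_b\otimes u_{a\tl b}p_{b^{-1}}$. These elements are orthonormal with respect to $\tau\otimes\tau$. Hence, for a finite nonempty set $F\subset\Gamma$, the formula
$$
m_F(X):=\frac1{|F|}\sum_{\gamma,\gamma'\in F}(\tau\otimes\tau)(z_{\gamma'}^*Xz_\gamma)
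$$
defines a normal state on $M\bar\otimes M$. By~\eqref{eq:matched}, the element $(u_cp_d\otimes u_{c'}p_{d'})z_\gamma$ equals $z_{c\gamma}$ if $\gamma\in dA$, $c'=c\tl d$ and $d'=d^{-1}$, and otherwise it is orthogonal to all $z_{\gamma'}$. Therefore
$$
m_F=\sum_{c\in A,\,d\in B}w(c,d)\,\omega_{c,d}\otimes\omega_{c\tl d,d^{-1}},\ \ \text{where}\ \ w(c,d)=\frac{|F\cap c^{-1}F\cap dA|}{|F|}.
$$
Using~\eqref{eq:product} we compute
$$
\omega_{a,s}\cdot m_F-m_F\cdot\omega_{a,s}=\sum_{d\in B}\big(w(a\tl s,d)-w(a,sd)\big)\,\omega_{a,sd}\otimes\omega_{a\tl sd,d^{-1}}.
$$
The norm of this functional is at most $|F'\triangle F''|/|F|$, where $F'=F\cap(a\tl s)^{-1}F$ and $F''=s^{-1}(F\cap a^{-1}F)$. We also have
$$
(m_F\Delta)\,\omega_{a,s}=\frac{|F\cap a^{-1}F|}{|F|}\,\omega_{a,s}.
$$
So~\eqref{eq:approx} holds when $F$ runs through a left F{\o}lner sequence in $\Gamma$.

\smallskip

The implication (ii)$\Rightarrow$(iii) is clear.

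\smallskip

(iii)$\Rightarrow$(i). Let $m$ be a virtual diagonal and $C=\|m\|$. Consider the nonunital $*$-homomorphism
$$
\rho\colon\ell^\infty(B)\to M\bar\otimes M,\qquad\rho(f)=\sum_{b\in B}f(b)\,p_b\otimes p_{b^{-1}}.
$$
We have $\rho(1)=\Delta(p_e)$, and~\eqref{eq:matched} implies that
\begin{equation}\label{eq:covariant}
\Delta(u_a)\rho(f)\Delta(u_a)^*=\rho(a\cdot f),
\end{equation}
where $(\gamma\cdot f)(b)=f(\gamma^{-1}b)$ is the action of $\Gamma$ on $\ell^\infty(B)=\ell^\infty(\Gamma/A)$. For $a\in A$ define a functional $\mu_a$ on $\ell^\infty(B)$ by
$$
\mu_a(f):=m\big(\Delta(u_a)\rho(f)\big)=m\Big(\sum_{b\in B}f(b)\,u_ap_b\otimes u_{a\tl b}p_{b^{-1}}\Big).
$$
We claim that
\begin{equation}\label{eq:mu}
\mu_a(1)=1\quad\text{and}\quad\mu_a(s\cdot f)=\mu_{a\tl s}(f)\ \ \text{for all}\ \ s\in B.
\end{equation}

For the first identity put $x=u_ap_e$. Then $(\iota\otimes\omega_{a,e})\Delta(x)=x$, so by~\eqref{eq:D2} we have
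$$
\mu_a(1)=m\Delta(x)=m\Delta\big((\iota\otimes\omega_{a,e})\Delta(x)\big)=\omega_{a,e}\big(\theta\Delta(x)\big)=1.
$$
For the second one consider the element
$$
X=\Delta(u_a)\sum_{b\in B}f(b)\,p_{sb}\otimes p_{b^{-1}}=\sum_{b\in B}f(b)\,u_ap_{sb}\otimes u_{a\tl sb}p_{b^{-1}}.
$$
Its normal slices can be computed termwise, which gives
\begin{align*}
(\omega_{a,s}\otimes\iota\otimes\iota)(\Delta\otimes\iota)(X)&=\sum_{b\in B}f(b)\,u_{a\tl s}p_b\otimes u_{a\tl sb}p_{b^{-1}}=\Delta(u_{a\tl s})\rho(f),\\
(\iota\otimes\iota\otimes\omega_{a,s})(\iota\otimes\Delta)(X)&=\sum_{b\in B}f(b)\,u_ap_{sb}\otimes u_{a\tl sb}p_{(sb)^{-1}}=\Delta(u_a)\rho(s\cdot f).
\end{align*}
By~\eqref{eq:D1} the functional $m$ takes the same value on these two elements. This proves~\eqref{eq:mu}.

Next, write $m=(\sigma(\cdot)\xi,\eta)$ for a unital $*$-representation $\sigma$ of the C$^*$-algebra $M\bar\otimes M$ and vectors of norm $\|\xi\|=\|\eta\|=C^{1/2}$. Put $U_a=\sigma(\Delta(u_a))$ and $P(E)=\sigma(\rho(1_E))$ for $E\subset B$. Viewing functionals on $\ell^\infty(B)$ as finitely additive measures, we have
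$$
\mu_a(E)=\big(P(E)\xi,U_a^*\eta\big).
$$
Let $\eta_0$ be the vector of minimal norm in the closed convex hull of $\{U_a^*\eta\mid a\in A\}$. It is fixed by all $U_a$. Define
$$
\mu(E):=\big(P(E)\xi,\eta_0\big),\qquad\nu(E):=\|P(E)\xi\|^2,\qquad\nu_0(E):=\|P(E)\eta_0\|^2.
$$
Then $\mu$ is a norm limit of convex combinations of the measures $\mu_a$, so $\mu(B)=1$. In particular, $\eta_0\ne0$. The representation $a\mapsto U_a$ extends to $C^*_r(A)\subset M$ and has a nonzero invariant vector, hence $A$ is amenable. Note also that $\nu_0$ is $A$-invariant by~\eqref{eq:covariant}.

Take $E\subset B$ and $s\in B$. By~\eqref{eq:mu}, for every $a\in A$ we have
$$
|\mu_a(sE)|=|\mu_{a\tl s}(E)|\le C^{1/2}\nu(E)^{1/2}.
$$
The right hand side does not depend on $a$, so the same bound holds for $|\mu(sE)|$. On the other hand, for the complement $E^c$ of $E$ we have
$$
|\mu(sE^c)|=\big|\big(\xi,P(sE^c)\eta_0\big)\big|\le C^{1/2}\nu_0(sE^c)^{1/2}.
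$$
Since $\mu(sE)+\mu(sE^c)=1$, it follows that $\nu(E)+\nu_0(sE^c)\ge(2C)^{-1}$. As $\nu_0$ is $A$-invariant and $\Gamma=AB$, we can replace $s$ here by any $\gamma\in\Gamma$. Lemma~\ref{lem:mean} now provides a $\Gamma$-invariant mean on $\Gamma/A$. Together with amenability of $A$ this implies that $\Gamma$ is amenable.
\ep

\subsection{Example: band matrices}

It remains to find a nonamenable group which is an exact product of amenable subgroups. Products of two locally finite groups containing free subgroups go back to Suchkov~\cite{Su}, and we claim no novelty for the phenomenon. But we need the two factors to intersect trivially, so we give a complete construction.

Consider matrices over $\F_3$ indexed by the integers $i,j\ge0$. Let $\N$ be the algebra of strictly upper triangular matrices $z$ of finite width, meaning that there is $r$ such that $z_{ij}=0$ for $j-i>r$. Put
$$
\tilde\Gamma:=\{g\in1+\N\mid g^{-1}\in1+\N\}.
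$$
For $i<j$ define
$$
\ell(i,j):=\max\{v_2(c)\mid i<c\le j\},
$$
where $v_2$ is the $2$-adic valuation. Let $\N_0$ and $\N_1$ consist of the matrices in $\N$ supported on the pairs with $\ell(i,j)$ even and odd, respectively. Since $\ell(i,k)=\max\{\ell(i,j),\ell(j,k)\}$ for $i<j<k$, these are subalgebras of $\N$. Obviously, $\N_0\cap\N_1=0$.

\begin{lemma}\label{lem:band}
The sets $\tilde A=1+\N_0$ and $\tilde B=1+\N_1$ are locally finite subgroups of $\tilde\Gamma$, and they form an exact factorization of $\tilde\Gamma$.
\end{lemma}

\bp
Take finitely many elements of $\N_0$, of width at most $r$, and an odd number $n$ with $2^n\ge r$. If $i<c\le j\le i+r$ and $v_2(c)=n$, then $c$ is the only multiple of $2^n$ in $(i,j]$, so $\ell(i,j)=n$ is odd. It follows that our matrices are block diagonal, with the blocks cut at the points $c\equiv2^n\pmod{2^{n+1}}$. These blocks have bounded size, so the matrices generate a nilpotent, hence finite, subalgebra of $\N_0$. This shows that $\tilde A$ is a locally finite subgroup of $\tilde\Gamma$. For $\tilde B$ we argue in the same way with $n$ even.

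Now let $g\in\tilde\Gamma$. Choose $r$ bounding the widths of $g$ and $g^{-1}$, and choose $n$ with $2^n\ge3r$. Let $d$ be the block diagonal part of $g$ with respect to the intervals $I_k=[2^nk,2^n(k+1))$, $k\ge0$. As $g$ is triangular, $d^{-1}$ is the block diagonal part of $g^{-1}$, so it has width at most~$r$. The matrix $g-d$ is supported on the squares $[c-r,c)\times[c,c+r)$, where $c=2^nk$ and $k\ge1$, and on the whole of $I_{k-1}\times I_k$ the function $\ell$ is equal to $v_2(c)$. Write
$$
g=d+z_0+z_1,\ \ \text{with}\ \ z_0\in\N_0,\ z_1\in\N_1.
$$
Then $z_0d^{-1}\in\N_0$ and $d^{-1}z_1\in\N_1$. The nonzero columns of $z_0d^{-1}$ lie in the intervals $[c,c+2r)$ and the nonzero rows of $z_1$ lie in the intervals $[c'-r,c')$, where $c$ and $c'$ are multiples of $2^n$. Since $2^n\ge3r$, it follows that $z_0d^{-1}z_1=0$, whence
$$
g=(1+z_0d^{-1})\,d\,(1+d^{-1}z_1)\in\tilde A\,d\,\tilde B.
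$$

Finally, consider the finite group of unitriangular matrices indexed by $I_k$. Its subgroups defined by the even and the odd values of $\ell$ intersect trivially, and the product of their orders is the order of the whole group. Hence they form an exact factorization. Applying this to every block of $d$ we get $d\in\tilde A\tilde B$, and therefore $g\in\tilde A\tilde B$.
\ep

\begin{proposition}\label{prop:exact}
There is a countable nonamenable group $\Gamma$ with an exact factorization $\Gamma=AB$ such that $A$ and $B$ are locally finite.
\end{proposition}

\bp
Consider the matrices
$$
X=\sum_{i\ \mathrm{even}}e_{i,i+1},\qquad Y=\sum_{i\ \mathrm{odd}}e_{i,i+1}.
$$
Then $X^2=Y^2=0$, so $x=1+X$ and $y=1+Y$ are elements of order $3$ in $\tilde\Gamma$. A reduced word in $x$ and $y$ with $k\ge1$ syllables is a product of $k$ factors of the forms $1\pm X$ and $1\pm Y$, taken alternately. Its $k$th superdiagonal is, up to a sign, an alternating product of $X$ and $Y$ of length~$k$, which is nonzero. Thus $x$ and $y$ generate the nonamenable group $\Z/3\Z*\Z/3\Z$.

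Let $\Gamma$ be the smallest subgroup of $\tilde\Gamma$ that contains $x$ and $y$ and, together with any element $ab$, $a\in\tilde A$, $b\in\tilde B$, contains $a$ and $b$. It is obtained from $\langle x,y\rangle$ in countably many steps, each preserving countability. By Lemma~\ref{lem:band} we can take $A=\Gamma\cap\tilde A$ and $B=\Gamma\cap\tilde B$.
\ep

Combining this with Lemma~\ref{lem:coamenable} and Theorem~\ref{thm:discrete}, applied to both pairs $(A,B)$ and $(B,A)$, we see that the implication ``$\Leftarrow$'' in~\eqref{eq:conj} fails as well.

\begin{theorem}\label{thm:Kac}
There is a unimodular Kac algebra $\G$ such that $\G$ and $\hat\G$ are both amenable and coamenable, but neither $L^1(\G)$ nor $L^1(\hat\G)$ is operator amenable.
\end{theorem}

\begin{remark}
For algebras with a bounded approximate unit, operator amenability is equivalent to operator biflatness~\cite{RX}. Hence Example~\ref{ex:axb} and Theorem~\ref{thm:Kac} also show that for general locally compact quantum groups the Kac property is neither necessary nor sufficient for operator biflatness of $L^1(\G)$, in contrast with the compact case~\cite{CLR}.

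We do not offer a replacement for~\eqref{eq:conj} valid for all $\G$. In particular, we do not know whether an operator amenable algebra $L^1(\G)$ always has a virtual diagonal of norm one. Theorems~\ref{thm:Fourier} and~\ref{thm:discrete} show that it does for the two classes considered here.
\end{remark}

\bigskip

\begin{thebibliography}{99}

\bibitem{AEGN}
E. Aljadeff, P. Etingof, S. Gelaki and D. Nikshych, ``On twisting of finite-dimensional Hopf algebras'', J. Algebra {\bf 256} (2002), 484--501.

\bibitem{BSV}
S. Baaj, G. Skandalis and S. Vaes, ``Non-semi-regular quantum groups coming from number theory'', Comm. Math. Phys. {\bf 235} (2003), 139--167.

\bibitem{BT}
E. B\'edos and L. Tuset, ``Amenability and co-amenability for locally compact quantum groups'', Internat. J. Math. {\bf 14} (2003), 865--884.

\bibitem{BGNT}
P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, ``Quantization of subgroups of the affine group'', J. Funct. Anal. {\bf 280} (2021), 108844.

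\bibitem{CLR}
M. Caspers, H.H. Lee and \'E. Ricard, ``Operator biflatness of the $L^1$-algebras of compact quantum groups'', J. Reine Angew. Math. {\bf 700} (2015), 235--244.

\bibitem{Cr}
J. Crann, ``Inner amenability and approximation properties of locally compact quantum groups'', Indiana Univ. Math. J. {\bf 68} (2019), 1721--1766.

\bibitem{DC}
K. De Commer, ``Galois objects and cocycle twisting for locally compact quantum groups'', J. Operator Theory {\bf 66} (2011), 59--106.

\bibitem{DQV}
P. Desmedt, J. Quaegebeur and S. Vaes, ``Amenability and the bicrossed product construction'', Illinois J. Math. {\bf 46} (2002), 1259--1277.

\bibitem{FV}
P. Fima and L. Vainerman, ``Twisting and Rieffel's deformation of locally compact quantum groups. Deformation of the Haar measure'', Comm. Math. Phys. {\bf 286} (2009), 1011--1050.

\bibitem{J}
B.E. Johnson, ``Cohomology in Banach algebras'', Mem. Amer. Math. Soc. {\bf 127} (1972).

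\bibitem{KV}
J. Kustermans and S. Vaes, ``Locally compact quantum groups in the von Neumann algebraic setting'', Math. Scand. {\bf 92} (2003), 68--92.

\bibitem{Le}
H. Leptin, ``Sur l'alg\`ebre de Fourier d'un groupe localement compact'', C. R. Acad. Sci. Paris S\'er. A {\bf 266} (1968), 1180--1182.

\bibitem{R1}
Z.-J. Ruan, ``The operator amenability of $A(G)$'', Amer. J. Math. {\bf 117} (1995), 1449--1474.

\bibitem{R2}
Z.-J. Ruan, ``Amenability of Hopf von Neumann algebras and Kac algebras'', J. Funct. Anal. {\bf 139} (1996), 466--499.

\bibitem{RX}
Z.-J. Ruan and G. Xu, ``Splitting properties of operator bimodules and operator amenability of Kac algebras'', in: Operator theory, operator algebras and related topics (Timi\c{s}oara, 1996), Theta Found., Bucharest, 1997, 193--216.

\bibitem{Sk}
G. Skandalis, ``Duality for locally compact quantum groups'' (joint work with S. Baaj), Mathematisches Forschungsinstitut Oberwolfach, Tagungsbericht 46/1991, p.~20.

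\bibitem{Su}
N.M. Suchkov, ``An example of a mixed group factorized by two periodic subgroups'' (Russian), Algebra i Logika {\bf 23} (1984), 573--577.

\bibitem{VV}
S. Vaes and L. Vainerman, ``Extensions of locally compact quantum groups and the bicrossed product construction'', Adv. Math. {\bf 175} (2003), 1--101.

\bibitem{W}
B. Willson, ``A Hilbert space approach to approximate diagonals for locally compact quantum groups'', Banach J. Math. Anal. {\bf 9} (2015), 248--260.

\end{thebibliography}
\end{document}
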